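\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{hypo}[lemma]{Hypothesis}
\theoremstyle{definition}
\newtheorem{define}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\p}{\partial}
\newcommand{\w}{\omega}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[An exact Melnikov formula for the pendulum]{An exact Melnikov formula, homoclinic counts, and the splitting of separatrices in the parametrically forced pendulum}
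\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the pendulum $\ddot x=k(t)\sin x$ with a positive periodic coefficient and no small parameter. We show that the Poincar\'e--Melnikov formula becomes exact once $k$ is replaced by $\log k$, time is reparametrised and the width of the kernel is adjusted. It follows that the number of primary homoclinic orbits, with tangencies counted twice, is at most the number of sign changes of $\dot k$ in a period. The same bound holds for rotations that make one turn in a given number of periods. For $k=1+\mu\cos\w t$ there are therefore exactly two primary homoclinic orbits, both transversal, for every $\w>0$ and $0<|\mu|<1$. We prove that the lobe area is then comparable to the Melnikov prediction uniformly in $\w$, and that the associated Stokes constant never vanishes. For a general nonconstant coefficient we obtain an exponentially small lower bound on the splitting without any nondegeneracy condition.
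\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We count the homoclinic orbits, and measure the splitting of the separatrices, of the equation
\begin{equation}\label{pend}
\ddot x=k(t)\sin x,
\end{equation}
where $k$ is an arbitrary positive periodic function of class $C^2$. Our main conclusion is that \eqref{pend} has no more primary (that is, increasing) homoclinic orbits than $k$ has extrema in a period, even when tangencies are counted twice (Theorem~\ref{thm:count}). If $k$ has one maximum and one minimum per period, every primary homoclinic orbit is thus transversal.

The method is to join the unstable and stable manifolds at a real time $\tau$ and a \emph{complex} angle $\pi-i\beta$. A Sturm comparison shows that the resulting broken orbits have no conjugate points, and they can be continued to all $(\tau,\beta)$. Their action is holomorphic for a certain conformal structure on the $\tau\beta$-plane. Its imaginary part, which is therefore harmonic, vanishes at $\beta=0$ and tends to the explicit limit $2\pi\dot k(\tau)/k(\tau)$ as $\beta\to\infty$. Solving this Dirichlet problem gives an exact form of the Melnikov formula (Theorem~\ref{thm:formula}).

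Equation \eqref{pend} describes a pendulum whose point of suspension moves vertically, with $x$ measured from the inverted position. It also describes a swing of variable length, and stationary fluxons in an inhomogeneous Josephson junction. With
\begin{equation}\label{mug}
k(t)=1+\mu g(\w t),
\end{equation}
where $g$ is $2\pi$-periodic with mean zero, it is a standard model for the splitting of separatrices, and it is the pendulum part of Arnold's example of diffusion \cite{Arn}. The basic question is whether the separatrices cross transversally for \emph{given} values of the parameters, and by how much they split.

The known answers concern limiting regimes. For fixed $\w$ and $\mu\to0$ one has the method of Poincar\'e \cite{Poi} and Melnikov \cite{Mel}; see \cite{BS} for the swing. For $\w\to0$ one has adiabatic methods \cite{Pal}. For $\w\to\infty$ the splitting is exponentially small. The Melnikov prediction was first justified in this regime, for \eqref{pend} and related equations, when $\mu$ is a negative power of $\w$ \cite{HMS,DS,Gel}. Amplitudes of order one were treated by Treschev \cite{Tre} and, in great generality, by Baldom\'a, Fontich, Guardia and Seara \cite{BFGS}, following ideas of Lazutkin \cite{Laz}; see also \cite{OSS}. For real analytic $g$, the result of \cite{BFGS}, in the form given in \cite[\S1.1]{BSM}, is that the distance between the separatrices at $x=\pi$ and time $\tau$ equals
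\begin{equation}\label{stokes}
\w^2e^{-\pi\w/2}\Big[\im\big(\chi(\mu)e^{i\w\tau}\big)+O\big(|\mu|/\log\w\big)\Big],\qquad \w\to\infty.
\end{equation}
The \emph{Stokes constant} $\chi(\mu)$ is an analytic function of $\mu$, defined through a nonlinear inner equation. Formula \eqref{stokes} gives transversality and a lower bound only if $\chi(\mu)\ne0$. When $g$ has a nonzero first harmonic, this holds for small $\mu\neq0$ and hence off a discrete set, which the theory does not locate. Forcings without a first harmonic were studied for small $\mu$ by Baldom\'a, Seara and Moreno \cite{BSM}. They need a further nondegeneracy condition, and leave open the cases in which it fails. For recent work on one fast and one slow frequency, see \cite{Gul}.

We know of no earlier result that gives transversality, or the number of primary homoclinic orbits, throughout the parameter range, even for $g=\cos$. Corollary~\ref{cor:cos} does so whenever $k>0$. Corollary~\ref{cor:stokes} shows that the exceptional set of amplitudes is empty in this range, and Theorem~\ref{thm:split} gives a lower bound on the splitting for every nonconstant forcing. Positivity of $k$ is used throughout. We make no claim about coefficients that change sign, or about diffusion in Arnold's example.

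Three ingredients of the proof are borrowed. The reduction to the action of a broken orbit is common in variational work on homoclinics; see \cite{Bes,BB}. The conformal structure comes from the linear transport equation for the difference of two solutions of a Hamilton--Jacobi equation, which was exploited by Sauzin \cite{Sau} and by Lochak, Marco and Sauzin \cite{LMS}. The final count uses the variation diminishing property of a P\'olya frequency kernel, in the sense of Schoenberg \cite{Sch,MSW}. What we add is the global continuation in $\beta$ and the exact boundary value at $\beta=\infty$. These take the place of the inner equation and the matching argument.

Section~\ref{sec:setup} contains the statements. We construct the broken orbits in Section~\ref{sec:bvp}. In Section~\ref{sec:action} we study their action and prove Theorems~\ref{thm:count} and~\ref{thm:formula}. Section~\ref{sec:size} is devoted to Theorem~\ref{thm:split}, and Section~\ref{sec:appl} to applications.

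\smallskip\noindent\textbf{Notation}: A dot denotes $d/dt$. For a continuous $T$-periodic real function $v$, the number of sign changes $S(v)$ is the supremum of the even integers $j$ for which $v$ takes strictly alternating signs at some points $t_1<\dots<t_j<t_1+T$. We put $\w=2\pi/T$ and write $v_n$ for the coefficient of $e^{in\w t}$ in the Fourier series of $v$.

\section{Setting and statement of the results}\label{sec:setup}

We work under the following assumption. The normalisation of the mean can always be achieved by rescaling time.

\begin{hypo}\label{hyp}
The function $k\in C^2(\R)$ is positive, nonconstant and $T$-periodic, with mean value one.
\end{hypo}

We set
\[
h=\log k,\qquad k_0=\min k,\qquad k_1=\max k,\qquad Z=S(\dot k)\in\{2,4,\dots\}\cup\{\infty\},
\]
and call $k$ \emph{unimodal} if $Z=2$.

\begin{define}
Let $L\in\{T,2T,\dots\}\cup\{\infty\}$. A \emph{primary orbit of length $L$} is an increasing solution of \eqref{pend} such that
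\[
x(t+L)=x(t)+2\pi\quad\text{if }L<\infty,\qquad x(-\infty)=0,\ \ x(+\infty)=2\pi\quad\text{if }L=\infty.
\]
We identify solutions that differ by a time shift in $T\Z$ or by a constant in $2\pi\Z$. Consider the selfadjoint operator
\[
\cJ=-\frac{d^2}{dt^2}+k(t)\cos x(t)
\]
on $\R/L\Z$, or on $\R$ if $L=\infty$. The orbit is \emph{degenerate} if $\ker\cJ\ne\{0\}$. Its \emph{Morse index} is the number of negative eigenvalues of $\cJ$.
\end{define}

For $L=\infty$ these are the primary homoclinic orbits on the upper separatrix; those on the lower one are obtained from $x\mapsto-x$. Nondegeneracy then means that the stable and unstable manifolds meet transversally. For $L<\infty$ they are periodic rotations, and nondegeneracy means that $1$ is not a Floquet multiplier.

\begin{theorem}\label{thm:count}
Assume Hypothesis~\ref{hyp} and fix $L$. Let $n_1$ be the number of primary orbits of length $L$, and let $n_2$ be the number of degenerate ones among them. Then $2\le n_1<\infty$ and
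\[
n_1+n_2\le Z.
\]
If $k$ is unimodal, there are exactly two primary orbits of length $L$. Both are nondegenerate, and their Morse indices are $0$ and $1$.
\end{theorem}

(See Section~\ref{sub:count} for the proof.) To state the identity behind this theorem, let $I_\tau=(\tau,\tau+L)$ if $L<\infty$, and $I_\tau=\R\setminus\{\tau\}$ if $L=\infty$. We write $\tau^+$ for a limit from the right at $\tau$. We write $\tau^-$ for a limit from the left at $\tau+L$ or at $\tau$, respectively. Proposition~\ref{prop:exist} will show that \eqref{pend} has a unique real solution on $I_\tau$ with $|x|\le\pi$ and $x(\tau^\pm)=\mp\pi$, tending to zero at infinity if $L=\infty$. Its action is
\begin{equation}\label{action}
\cL(\tau)=\int_{I_\tau}\Big(\tfrac12\dot x^2+k(1-\cos x)\Big)dt.
\end{equation}
The critical points of $\cL$ are the times at which primary orbits pass through $\pi$ (Lemma~\ref{lem:index}).

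\begin{theorem}\label{thm:formula}
Assume Hypothesis~\ref{hyp} and fix $L$. There exist $Y>0$ and increasing homeomorphisms $\phi_0,\phi_1$ of $\R$, commuting with translation by $T$, with the following properties. The map $\phi_0$ is a $C^1$ diffeomorphism, the function
\[
U=2\pi\,\dot h\circ\phi_1^{-1}
\]
has mean zero, and $\cL=f\circ\phi_0$, where
\begin{equation}\label{exact}
f'(s)=\frac{\pi}{4Y^2}\int_{-\infty}^{\infty}\sech^2\Big(\frac{\pi(s-r)}{2Y}\Big)\,U(r)\,dr.
\end{equation}
\end{theorem}

(See Section~\ref{sub:conf} for the proof.)

\begin{rem}
Let $L=\infty$. If we put $Y=\pi/2$ and $\phi_0=\phi_1=\mathrm{id}$, and replace $\log k$ by $k$, the right hand side of \eqref{exact} becomes the Melnikov function $2\int\sech^2(s-r)\,\dot k(r)\,dr$. The maps $\phi_0,\phi_1$ are not explicit, but they preserve sign changes, and we will control them uniformly in the frequency.
\end{rem}

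For $L=\infty$ we measure the splitting by
\[
A=\max\cL-\min\cL .
\]
This is the largest difference between the actions of two primary homoclinic orbits. When there are exactly two, it is the area of a lobe \cite{MMP}.

\begin{theorem}\label{thm:split}
Let $\kappa$ satisfy Hypothesis~\ref{hyp} with period $2\pi$, and let $k(t)=\kappa(\w t)$. There exist $c,C>0$ and a positive integer $N\le Z/2$, depending only on $\kappa$, such that
\begin{equation}\label{twosided}
\frac{c\,\w}{\sinh(N\pi\w/2)}\le A\le\frac{C\,\w}{\sinh(\pi\w/2)}\qquad\text{for all }\w>0.
\end{equation}
In particular, $N=1$ if $\kappa$ is unimodal.
\end{theorem}

(See Section~\ref{sub:split} for the proof.)

\begin{rem}
The bounds in terms of $Z$ cannot be improved. Suppose that $k$ is unimodal with period $T/j$. Then $Z=2j$, and there are exactly $2j$ primary orbits of each length modulo $T\Z$. Moreover, $A$ is comparable to $\w/\sinh(j\pi\w/2)$.
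\end{rem}

The next two consequences are proved in Section~\ref{sub:cos}.

\begin{cor}\label{cor:cos}
For all $\w>0$ and $0<|\mu|<1$, the equation
\[
\ddot x=(1+\mu\cos\w t)\sin x
\]
has exactly two primary homoclinic orbits. They pass through $\pi$ at $t=0$ and $t=\pi/\w$, and both are transversal. For each $\mu_0<1$ there is a constant $C$ such that the lobe area satisfies
\[
\frac1C\,\frac{|\mu|\,\w}{\sinh(\pi\w/2)}\le A\le C\,\frac{|\mu|\,\w}{\sinh(\pi\w/2)}\qquad\text{for all }\w>0,\ 0<|\mu|\le\mu_0.
\]
\end{cor}

\begin{cor}\label{cor:stokes}
Let $g$ in \eqref{mug} be real analytic, with $S(g')=2$. Then $\chi(\mu)\neq0$ for every real $\mu\ne0$ such that $1+\mu g>0$.
\end{cor}

\section{A complex approach to the boundary value problem}\label{sec:bvp}

In this section we construct the broken orbits and estimate them. The estimates use only the bounds $k_0\le k\le k_1$. Positive constants $c,C$ depend on $k_0$ and $k_1$, and on $L$ when it is finite. Neither the mean of $k$ nor its nonconstancy plays a role here.

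\subsection{Broken orbits}

Let $d(t)$ be the distance from $t$ to $\R\setminus I_\tau$.

\begin{define}
Let $\tau,\beta\in\R$ and $0\le\alpha\le\pi$. A \emph{broken orbit} with data $(\tau,\alpha,\beta)$ is a solution $x=a-ib$ of \eqref{pend} on $I_\tau$, with $a$ and $b$ real, such that
\[
|a|\le\alpha,\qquad x(\tau^\pm)=\mp\alpha-i\beta,
\]
and such that $x(\pm\infty)=0$ if $L=\infty$.
\end{define}

The parameter $\alpha$ serves only for a continuation argument. Complex conjugation reverses the sign of $\beta$, so it is enough to prove estimates for $\beta\geq0$. In real form, \eqref{pend} reads
\begin{equation}\label{ab}
\ddot a=K\sin a,\qquad \ddot b=k\cos a\,\sinh b,\qquad\text{where } K=k\cosh b.
\end{equation}
Since $x$ is bounded, so are $\ddot x$ and $\dot x$, and $\dot x(\pm\infty)=0$ if $L=\infty$. The substitution $(t,a)\mapsto(-t,-a)$ preserves the form of \eqref{ab} and exchanges $\tau^+$ with $\tau^-$. We therefore argue near $\tau^-$ only.

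\begin{lemma}\label{lem:mono}
If $\alpha>0$, then $\dot a>0$ on $I_\tau$ and at $\tau^\pm$. For every $\alpha$ we have $|a|<\pi$ on $I_\tau$. If $L=\infty$, then $|a|\le4e^{-\sqrt{k_0}\,d}$.
\end{lemma}

\begin{proof}
We may assume $\alpha>0$. The function $a$ solves the linear equation $\ddot a=(K\sin a/a)\,a$, so its zeros are simple. Since $|a|\le\pi$, the function $|a|$ is convex.

If $L<\infty$, it follows that $a$ has exactly one zero and that $|\dot a|$ is smallest there. Hence $\dot a>0$.

If $L=\infty$, then $|a|$ is nondecreasing on $(-\infty,\tau)$, so it has no zeros there. Thus $a$ is positive and convex, and strictly convex near $-\infty$, which gives $\dot a>0$. Integrating $\dot a\ddot a\ge k_0\dot a\sin a$ yields $\dot a\ge2\sqrt{k_0}\sin(a/2)$. Hence $\tan(a/4)\le e^{-\sqrt{k_0}(\tau-t)}$.
\end{proof}

\subsection{Absence of conjugate points}

The next lemma is the reason why the continuation never stops.

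\begin{lemma}\label{lem:sturm}
Let $x$ be a broken orbit, let $J\subset I_\tau$ be an open interval, possibly unbounded, and let $q$ be a function with $0<q\le K$ on $J$. There is no positive $v\in C^2(J)$ that tends to zero at both ends of $J$ and satisfies $\ddot v\ge qv\cos a$. Consequently:
\begin{enumerate}
\item[(i)] a solution of $\ddot\xi=k\cos x\,\xi$ that tends to zero at both ends of a component of $I_\tau$ vanishes on that component;
\item[(ii)] $b\ge0$ if $\beta\ge0$, and $b\equiv0$ if $\beta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $w=\cos(a/2)$ is positive on $I_\tau$, and \eqref{ab} gives
\[
\ddot w=-\big(\tfrac14\dot a^2+K\sin^2(a/2)\big)w.
\]
The Wronskian $W=w\dot v-\dot wv$ therefore satisfies
\[
\dot W\ge wv\big(K\sin^2(a/2)+q\cos a\big)\ge wv\,q\cos^2(a/2)>0.
\]
At both ends of $J$ we have $\dot wv\to0$. There are points arbitrarily close to the left end where $\dot v>0$, so the limit of $W$ at that end is nonnegative. Likewise, its limit at the right end is nonpositive. This is a contradiction.

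For (i), take $v=|\xi|$ on a component of $\{\xi\ne0\}$. There $\ddot v\ge\re(\ddot\xi\bar\xi)/|\xi|=Kv\cos a$, so the first assertion applies with $q=K$. For (ii), take $v=-b$ on a component of $\{b<0\}$, with $q=k\sinh b/b\le K$. If $\beta=0$, apply this to $\bar x$ as well.
\end{proof}

\subsection{Existence and uniqueness}

\begin{lemma}\label{lem:max}
If $\beta\ge0$, then $0\le b\le\beta+2\pi k_1/k_0$. If also $L=\infty$, then
\begin{equation}\label{decay}
|x|\le C(1+\beta)e^{-cd}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $M=\sup b>\beta$. Then $M=b(t_1)$ for some $t_1\in I_\tau$, and $\ddot b(t_1)\le0$ forces $|a(t_1)|\ge\pi/2$. By symmetry, assume $a(t_1)\ge\pi/2$. Let $t_2$ be the right end of the component of $I_\tau$ containing $t_1$, which is finite, and put $\ell=t_2-t_1$. On $[t_1,t_2]$ we have $\cos a\le0$, so $b$ is concave and nonincreasing there.

The function $\tilde a=\pi-a$ is concave and decreasing on $[t_1,t_2]$, with values in $[0,\pi/2]$. Hence $\sin\tilde a(t)\ge\frac2\pi\tilde a(t_1)(t_2-t)/\ell$, and Taylor's formula gives
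\[
\tilde a(t_1)\ge\int_{t_1}^{t_2}(t_2-t)K\sin\tilde a\,dt\ge\frac{2k_0\,\tilde a(t_1)}{\pi\ell}\int_{t_1}^{t_2}(t_2-t)^2\cosh b\,dt.
\]
Here $\tilde a(t_1)>0$. Since $(t_2-t)\cosh b$ is nonincreasing, at least half of its integral comes from the set where $t_2-t\ge\ell/2$. Using $\dot b(t_1)=0$, we obtain
\[
M-\beta\le k_1\int_{t_1}^{t_2}(t_2-t)\cosh b\,dt\le\frac{4k_1}{\ell}\int_{t_1}^{t_2}(t_2-t)^2\cosh b\,dt\le\frac{2\pi k_1}{k_0}.
\]

If $L=\infty$, Lemma~\ref{lem:mono} shows that $\cos a\ge1/2$ for $d\ge C$. There $\ddot b\ge k_0b/2$, and \eqref{decay} follows from the maximum principle.
\end{proof}

\begin{prop}\label{prop:exist}
For all data $(\tau,\alpha,\beta)$ there is exactly one broken orbit. The function $y=x(\tau+\cdot)\in H^2(I_0;\C)$ depends in a $C^2$ manner on the data, and smoothly on $k$ in the uniform norm.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:max} and the equation, $y$, $\dot y$ and $\ddot y$ are bounded, and decay exponentially if $L=\infty$, uniformly for bounded data. In particular $y\in H^2$. Let $\mathcal M$ be the set of all $(\tau,\alpha,\beta,y)$ arising from broken orbits, and let $\Pi:\mathcal M\to\R\times[0,\pi]\times\R$ be the projection. The Arzel\`a--Ascoli theorem and the equation show that $\Pi$ is proper.

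Next, $\Pi$ is a local homeomorphism. The linearised operator
\[
-\frac{d^2}{dt^2}+k(\tau+\cdot)\cos y:\ H^2\cap H^1_0(I_0)\longrightarrow L^2(I_0)
\]
is a compact perturbation of the invertible operator $-d^2/dt^2+k(\tau+\cdot)$. It is injective by Lemma~\ref{lem:sturm}(i), hence invertible. The implicit function theorem gives a locally unique solution for nearby data and coefficients, with the stated regularity.

We must check that this solution satisfies $|a|\le\alpha$. It is $C^1$ close to the original one. Away from the break, $|a|$ stays below $\pi$ by Lemma~\ref{lem:mono}. The same is true near the break if the original value of $\alpha$ is less than $\pi$; otherwise $\dot a>0$ there. In both cases $|a|\le\pi$. So $|a|$ is convex, and is bounded by its boundary values.

A proper local homeomorphism onto a connected base has fibres of constant cardinality. Over $(\tau,0,0)$ the only broken orbit is $x=0$, by Lemma~\ref{lem:sturm}(ii).
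\end{proof}

\subsection{Behaviour near the break}

From now on $\alpha=\pi$, and we write
\[
\nu=\cosh(\beta/2).
\]
For large $\beta$, the real part of a broken orbit is concentrated at the break.

\begin{lemma}\label{lem:conc}
For each $\eta\in(0,\pi/2]$ there is a constant $C_\eta$ such that, for all $\beta\ge0$, we have $|a(t)|\le\eta$ whenever $d(t)\ge C_\eta e^{-\beta/2}$.
\end{lemma}

\begin{proof}
Let $[t_1,t_2]$ be the interval on which $a$ increases from $\eta$ to $\pi$, and put $\ell=t_2-t_1$. We must show that $\ell^2e^\beta$ is bounded. Constants in this proof may depend on $\eta$.

On $[t_1,t_2]$ we have $\ddot b\le K\max(\cos a,0)\le\ddot a\cot\eta$. Hence $b-a\cot\eta$ is concave, and
\[
b\ge b_*-\pi\cot\eta,\qquad\text{where } b_*=\min(b(t_1),\beta).
\]
It follows that $\tilde a=\pi-a$ satisfies $\ddot{\tilde a}\le-ce^{b_*}\tilde a$. Since $\tilde a>0$ on $[t_1,t_2)$, Sturm's comparison theorem gives
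\begin{equation}\label{ell}
\ell^2e^{b_*}\le C.
\end{equation}
This finishes the proof if $b_*=\beta$.

Suppose that $b_*=b(t_1)<\beta$. We claim that $\dot b(t_1)\le\sqrt{k_1}\,e^{b_*/2}$. If $\dot b(t_1)>0$, follow $b$ backwards from $t_1$ as long as $\dot b>0$. Since $b<\beta$ along the way, we cannot reach $\tau^+$. We therefore stop at a point, possibly $-\infty$, where $\dot b=0$. Integrating $\dot b\ddot b\le k_1\dot b\sinh b$ from that point gives $\dot b(t_1)^2\le2k_1(\cosh b_*-1)\le k_1e^{b_*}$, as claimed.

By the concavity of $b-a\cot\eta$, the claim and \eqref{ell},
\[
\beta\le b_*+\ell\,\dot b(t_1)+\pi\cot\eta\le b_*+C.
\]
Together with \eqref{ell}, this bounds $\ell^2e^\beta$.
\end{proof}

\begin{lemma}\label{lem:vel}
For $\beta\ge0$,
\[
\int_{I_\tau}|\dot x|\,dt\le C(1+\beta),\qquad\int_{I_\tau}|\dot x|\cosh b\,dt\le C\nu^2,\qquad|\dot x|\le C\nu,\qquad\dot a(\tau^\pm)\ge c\nu.
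\]
\end{lemma}

\begin{proof}
Since $a$ is increasing, $I_\tau$ splits into at most four intervals on which $\cos a$ has one sign. On each of them $b$ is convex or concave. Thus $b$ has at most eight intervals of monotonicity, and the first two bounds follow from Lemma~\ref{lem:max} and $\int\dot a\,dt=2\pi$.

The derivatives of $\frac12\dot a^2$ and $\frac12\dot b^2$ are bounded by $k_1|\dot x|\cosh b$. On each component of $I_\tau$ we have $\inf\dot a\le2\pi/L$ and $\inf|\dot b|=0$. So the third bound follows from the second.

Finally, $a$ is convex on the interval where it increases from $\pi/2$ to $\pi$. By Lemma~\ref{lem:conc} this interval has length at most $Ce^{-\beta/2}$, which gives the last bound.
\end{proof}

\section{The complex action}\label{sec:action}

Let $\cL(\tau,\beta)$ be the integral \eqref{action} evaluated on the broken orbit with data $(\tau,\pi,\beta)$, so that $\cL(\tau)=\cL(\tau,0)$. We also introduce the jump and the mean of the velocity at the break,
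\[
F=\dot x(\tau^+)-\dot x(\tau^-),\qquad P=\tfrac12\big(\dot x(\tau^+)+\dot x(\tau^-)\big).
\]
By Proposition~\ref{prop:exist}, these three functions are of class $C^2$ and $T$-periodic in $\tau$. They are replaced by their complex conjugates when $\beta$ changes sign. By Lemma~\ref{lem:vel},
\begin{equation}\label{Pbound}
c\nu\le\re P\le|P|\le C\nu.
\end{equation}

\subsection{Variational formulas}

\begin{lemma}\label{lem:dL}
We have $d\cL=F\,(P\,d\tau+i\,d\beta)$.
\end{lemma}

\begin{proof}
We differentiate \eqref{action}, written in terms of $y=x(\tau+\cdot)$. Since $x$ solves the Euler--Lagrange equation, a variation of $y$ contributes only boundary terms. Hence $\p_\beta\cL=-i\dot x(\tau^-)+i\dot x(\tau^+)=iF$.

The boundary values of $y$ do not depend on $\tau$. With $H=\frac12\dot x^2-k(1-\cos x)$, we get
\[
\p_\tau\cL=\int_{I_\tau}\dot k\,(1-\cos x)\,dt=-\int_{I_\tau}\dot H\,dt=H(\tau^+)-H(\tau^-)=FP,
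\]
because $k\cos x$ and $k$ have the same values at $\tau^+$ and $\tau^-$.
\end{proof}

\subsection{The limit $\beta\to\infty$}

In this subsection constants may also depend on a bound for the $C^2$ norm of $h$.

\begin{lemma}\label{lem:F}
For $\beta\ge0$ we have $|F|\le C(1+\beta)e^{-\beta/2}$. If $k$ is constant, then $F\equiv0$.
\end{lemma}

\begin{proof}
Consider the modified energy $E=\frac12\dot x^2-i\dot h\dot x+k(\cos x-1)$. Using \eqref{pend} and $k\dot h=\dot k$, we find
\[
\dot E=\dot k\,(e^{-ix}-1)-i\ddot h\,\dot x.
\]
Integration over $I_\tau$ gives
\[
F\,\big(P-i\dot h(\tau)\big)=-\int_{I_\tau}\Big(\dot k\,(e^{-ix}-1)-i\ddot h\,\dot x\Big)dt.
\]
The point of the modification is that only the bounded exponential $e^{-ix}=e^{-b-ia}$ appears. Since $b\geq 0$, we have $|e^{-ix}-1|\le|x|$. The right hand side is therefore at most $C(1+\beta)$ in modulus, by Lemmas~\ref{lem:max} and~\ref{lem:vel}, and it vanishes if $k$ is constant. On the left, $|P-i\dot h|\ge\re P\ge c\nu$.
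\end{proof}

\begin{prop}\label{prop:bdry}
As $\beta\to\infty$, we have $\im\cL(\tau,\beta)\to2\pi\dot h(\tau)$ uniformly in $\tau$.
\end{prop}

\begin{proof}
For $0\le s\le1$, replace $k$ by $k^s=e^{sh}$, and denote the resulting functions by $\cL_s$ and $F_s$. Since $k_0\le k^s\le k_1$, all the preceding estimates are uniform in $s$. By Lemmas~\ref{lem:dL} and~\ref{lem:F}, the function $\cL_0$ is constant. It is real, as one sees at $\beta=0$.

The boundary values do not depend on $s$, so $\p_s\cL_s=\int hk^s(1-\cos x)\,dt$. We use $\im\cos x=\sin a\sinh b$, the identity $\sinh b=\cosh b-e^{-b}$ and \eqref{ab}, and then integrate by parts twice:
\begin{align*}
\im\p_s\cL_s&=-\int_{I_\tau}h\,\ddot a\,dt+\int_{I_\tau}hk^se^{-b}\sin a\,dt\\
&=h(\tau)\re F_s+2\pi\dot h(\tau)-\int_{I_\tau}\ddot h\,a\,dt+\int_{I_\tau}hk^se^{-b}\sin a\,dt.
\end{align*}
The first term tends to zero by Lemma~\ref{lem:F}. The two integrals are at most $C\|a\|_{L^1}$ in modulus, and this tends to zero by Lemmas~\ref{lem:mono} and~\ref{lem:conc}. The convergence is uniform in $s$ and $\tau$, so we may integrate over $s\in[0,1]$.
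\end{proof}

\subsection{The conformal coordinate}\label{sub:conf}

We use three standard facts about quasiconformal maps; see \cite{AIM,LV}. Fix $m_0<1$.
\begin{enumerate}
\item[(Q1)] If $m$ is measurable on $\C$ and $|m|\le m_0$, there is a quasiconformal homeomorphism $\Phi$ of $\C$ with $\p_{\bar\zeta}\Phi=m\,\p_\zeta\Phi$. It is unique up to composition on the left with a complex affine map.
\item[(Q2)] On any open set where $m$ is of class $C^1$, the map $\Phi$ is a $C^1$ diffeomorphism.
\item[(Q3)] The set of all such homeomorphisms with $|m|\le m_0$ that fix two given points is compact for locally uniform convergence.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Define
\[
\sigma=\int_0^\beta\frac{d\beta'}{2\cosh(\beta'/2)}\in\Big(-\frac\pi2,\frac\pi2\Big),\qquad\zeta=\tau+i\sigma,\qquad p=\frac{P}{2\nu}.
\]
Note that $\nu=1/\cos\sigma$. Lemma~\ref{lem:dL} becomes $d\cL=2\nu F\,(p\,d\tau+i\,d\sigma)$, and hence
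\begin{equation}\label{beltrami}
\p_{\bar\zeta}\cL=m\,\p_\zeta\cL,\qquad m=\frac{p-1}{p+1}.
\end{equation}
By \eqref{Pbound}, $|m|\le m_0<1$, where $m_0$ depends only on $k_0$, $k_1$ and $L$. The function $m$ is $C^2$ and $T$-periodic in the strip $|\sigma|<\pi/2$, and $m(\bar\zeta)=\overline{m(\zeta)}$.

Extend $m$ to the plane with period $i\pi$, and let $\Phi$ be the map from (Q1) that fixes $0$ and $T$. By uniqueness, $\Phi(\bar\zeta)=\overline{\Phi(\zeta)}$. So $\Phi$ is increasing on $\R$ and preserves the upper half plane. Also by uniqueness, $\Phi$ conjugates the translations by $T$ and $i\pi$ to affine maps. These have no fixed points, so they are translations. In view of the symmetry,
\[
\Phi(\zeta+T)=\Phi(\zeta)+T,\qquad\Phi(\zeta+i\pi)=\Phi(\zeta)+2iY
\]
for some $Y>0$. If $\im\zeta=\pi/2$, then $\overline{\Phi(\zeta)}=\Phi(\zeta-i\pi)=\Phi(\zeta)-2iY$, so $\im\Phi(\zeta)=Y$. We set
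\[
\phi_0(\tau)=\Phi(\tau),\qquad\phi_1(\tau)=\Phi(\tau+i\pi/2)-iY.
\]

By \eqref{beltrami} and (Q2), the function $f=\cL\circ\Phi^{-1}$ is holomorphic in the strip $|\im z|<Y$, and $\phi_0$ is a $C^1$ diffeomorphism. Moreover $f$ is $T$-periodic and real on $\R$. Writing $f(z)=\sum f_ne^{in\w z}$, we have
\[
\im f(s+iy)=\sum_{n}i\sinh(n\w y)\,f_n\,e^{in\w s},\qquad|y|<Y.
\]
By Proposition~\ref{prop:bdry}, the left hand side tends uniformly to $U(s)$ as $y\to Y$. Therefore
\begin{equation}\label{coeff}
U_n=i\sinh(n\w Y)\,f_n\qquad\text{for all }n\in\Z.
\end{equation}
In particular $U_0=0$, and $f'$ is obtained from $U$ by the Fourier multiplier $n\w/\sinh(n\w Y)$. This is \eqref{exact}, because
\[
\frac{\pi}{4Y^2}\int_{-\infty}^\infty\sech^2\Big(\frac{\pi r}{2Y}\Big)e^{i\lambda r}\,dr=\frac{\lambda}{\sinh(\lambda Y)}.\qedhere
\]
\end{proof}

\subsection{Counting the critical points}\label{sub:count}

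We now return to $\beta=0$, where the broken orbits are real, $P>0$ and $\cL'=FP$.

\begin{lemma}\label{lem:index}
The primary orbits of length $L$ correspond bijectively to the critical points of $\cL$ on $\R/T\Z$. An orbit is degenerate if and only if $\cL''=0$ at the corresponding point. Its Morse index is $0$ if $\cL''>0$ and $1$ if $\cL''<0$.
\end{lemma}

\begin{proof}
If $F(\tau)=0$, the broken orbit joins up modulo $2\pi$ to a solution on $\R$. By Lemma~\ref{lem:mono} this is a primary orbit. Conversely, cut a primary orbit at the time $\tau$ at which it passes through $\pi$, and subtract $2\pi$ to the right of $\tau$. The result is a broken orbit with $F=0$. The first assertion thus follows from uniqueness in Proposition~\ref{prop:exist}.

At such a $\tau$, the function $\xi=\p_\tau y-\dot y$, translated back to $I_\tau$, solves the linearised equation. Since $\ddot x(\tau^\pm)=0$, it satisfies
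\[
\xi(\tau^\pm)=-P\ne0,\qquad\dot\xi(\tau^+)-\dot\xi(\tau^-)=F'.
\]
Let $Q$ be the quadratic form of $\cJ$. Its domain is the $Q$-orthogonal direct sum of $H^1_0(I_\tau)$ and the span of $\xi$. Integration by parts gives $Q(\xi)=PF'=\cL''$.

It remains to note that $Q$ is positive definite on $H^1_0(I_\tau)$. The essential spectrum of the corresponding Dirichlet operator, if any, lies in $[k_0,\infty)$. An eigenfunction with a nonpositive eigenvalue, restricted to a nodal interval, would contradict Lemma~\ref{lem:sturm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Since $U\not\equiv0$, the real analytic function $f$ is nonconstant, by \eqref{coeff}. We have $\cL'=\phi_0'\cdot f'\circ\phi_0$, and $\cL''=(\phi_0')^2f''\circ\phi_0$ at critical points. By Lemma~\ref{lem:index}, $n_1$ is the number of distinct zeros of $f'$ in a period and $n_2$ is the number of multiple zeros. In particular $2\le n_1<\infty$.

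For a periodic $v\in C^1$ and real $\delta\ne0$,
\begin{equation}\label{rolle}
v+\delta v'=\delta\,e^{-s/\delta}\big(e^{s/\delta}v\big)'.
\end{equation}
By the mean value theorem, $S(v+\delta v')\ge S(v)$. Put $\delta_j=Y/(\pi j)$ and $R_j=(1-\delta_j^2\p_s^2)^{-1}$, acting on periodic functions. Applying the last inequality with $\delta=\pm\delta_j$, we get $S(R_jv)\le S(v)$ for continuous $v$.

Since $\sinh(\lambda Y)=\lambda Y\prod_{j\ge1}(1+\delta_j^2\lambda^2)$, formula \eqref{coeff} shows that
\[
G:=Y(1-\delta_1^2\p_s^2)f'=\lim_{j\to\infty}R_2R_3\cdots R_jU.
\]
The limit is uniform, since the Fourier coefficients are dominated by those of $R_2U$, which are summable. Hence $S(G)\le S(U)=Z$.

On the other hand, by \eqref{rolle} the function $G_1=f'+\delta_1f''$ vanishes strictly between any two consecutive zeros of $f'$. It also vanishes at every multiple zero of $f'$. So it has at least $n_1+n_2$ distinct zeros in a period. It is analytic and not identically zero. By \eqref{rolle} again, $G=Y(G_1-\delta_1G_1')$ takes both signs between any two consecutive zeros of $G_1$. Therefore $n_1+n_2\le S(G)\le Z$.

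If $Z=2$, then $n_1=2$ and $n_2=0$. The two critical points are the minimum and the maximum of $\cL$, and Lemma~\ref{lem:index} gives their Morse indices.
\end{proof}

\section{The size of the splitting}\label{sec:size}

In this section $L=\infty$. By \eqref{coeff}, the size of $A$ is governed by the width $Y$ and by the first Fourier coefficients of $U$. We estimate them in turn.

\subsection{The width of the strip}

In this subsection constants depend only on $k_0$ and $k_1$. In particular they do not depend on $\w$.

\begin{lemma}\label{lem:avg}
We have $|\re p-1|+|\im p|^2\le C\min(1,\nu^2/\w^2)$.
\end{lemma}

\begin{proof}
Since $p$ is bounded, we may assume that $\nu/\w$ is small. We may also take $\beta\geq0$. Write $k=1+\ddot\gamma$, with $\gamma$ periodic of mean zero. Then $|\dot\gamma|\le C/\w$ and $|\gamma|\le C/\w^2$.

The averaged energy $H_0=\frac12\dot x^2-(1-\cos x)$ satisfies $\dot H_0=\ddot\gamma\,\dot x\sin x$. Put $B=\dot x^2\cos x+\sin^2x$. Then \eqref{pend} gives
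\[
\frac{d}{dt}\Big(H_0-\dot\gamma\,\dot x\sin x+\gamma B+\tfrac12\dot\gamma^2\sin^2x\Big)=\gamma\dot B+\dot\gamma^2\,\dot x\sin x\cos x.
\]
We have $|\sin x|,|\cos x|\le\cosh b\le C\nu^2$ and $|\dot x|\le C\nu$. Thus $|B|\le C\nu^4$, and the right hand side is at most $C\w^{-2}\nu^2|\dot x|\cosh b$ in modulus. Integrating over either half-line and using Lemma~\ref{lem:vel}, we obtain
\[
H_0-\dot\gamma\,\dot x\sin x=O(\nu^4/\w^2)\qquad\text{at }\tau^\pm.
\]
At these points $1-\cos x=2\nu^2$ and $\sin x=i\sinh\beta$. Completing the square gives
\[
\big(\dot x(\tau^\pm)-i\dot\gamma(\tau)\sinh\beta\big)^2=4\nu^2\big(1+O(\nu^2/\w^2)\big).
\]
The quantity being squared has positive real part. Hence
\[
p=1+i\dot\gamma(\tau)\sinh(\beta/2)+O(\nu^2/\w^2),
\]
and the lemma follows.
\end{proof}

\begin{prop}\label{prop:Y}
For all $\w>0$ we have $c\le Y\le C$ and $|Y-\pi/2|\le C/\w$.
\end{prop}

\begin{proof}
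We use the length--area method on $D=(0,T)\times(0,\pi/2)$. There $d\Phi=\rho\,(p\,d\tau+i\,d\sigma)$ for a continuous function $\rho$, and the Jacobian of $\Phi$ is $|\rho|^2\re p$. The image of $D$ has area $TY$. The images of its horizontal and vertical segments have lengths at least $T$ and $Y$, respectively. Thus
\[
\iint_D|\rho|^2\re p=TY,\qquad\iint_D|\rho p|\ge\frac{\pi T}2,\qquad\iint_D|\rho|\ge TY.
\]
Let $\langle\cdot\rangle$ denote the average over $D$. The Cauchy--Schwarz inequality gives
\[
\Big\langle\frac{|p|^2}{\re p}\Big\rangle^{-1}\le\frac{2Y}{\pi}\le\Big\langle\frac1{\re p}\Big\rangle.
\]
Both averages lie between two positive constants, by \eqref{Pbound}. By Lemma~\ref{lem:avg} and $\nu=1/\cos\sigma$, they differ from $1$ by at most
\[
C\int_0^{\pi/2}\min\Big(1,\frac1{\w^2\cos^2\sigma}\Big)d\sigma\le\frac C\w.\qedhere
\]
\end{proof}

\subsection{The two-sided bound}\label{sub:split}

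We will use the Sturm--Hurwitz theorem \cite{OT}: if a continuous real periodic function $v\not\equiv0$ has $v_n=0$ for $|n|\le N$, then $S(v)\ge2N+2$.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
By Proposition~\ref{prop:Y}, for each fixed $n\ge1$ the ratio of $\sinh(n\w Y)$ to $\sinh(n\pi\w/2)$ lies between two positive constants, uniformly in $\w>0$. We also have
\[
\max_{n\ne0}|f_n|\le A\le2\sum_{n\ne0}|f_n|.
\]
Now use \eqref{coeff}, the inequality $\sinh(ny)\ge n\sinh y$, the Cauchy--Schwarz inequality and Parseval's identity. This gives
\[
A\le\frac{C\max|U|}{\sinh(\w Y)}=\frac{2\pi C\,\w\max|\kappa'/\kappa|}{\sinh(\w Y)},
\]
which is the upper bound in \eqref{twosided}.

For the lower bound, put $\psi(s)=\w\big(\phi_1(s/\w)-\phi_1(0)\big)$. This is the restriction to $\R$ of the map
\[
\zeta\longmapsto\w\big(\Phi(\zeta/\w+i\pi/2)-\Phi(i\pi/2)\big).
\]
That map is quasiconformal with $|m|\le m_0$, preserves $\R$, fixes $0$ and commutes with translation by $2\pi$. Let $\mathcal H$ be the set of restrictions to $\R$ of all maps with these properties. It does not depend on $\w$. By (Q3) it is a compact set of homeomorphisms in the uniform topology, and inversion is continuous on it. Hence
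\[
\mathcal V=\Big\{V=(\kappa'/\kappa)\circ\psi^{-1}:\ \psi\in\mathcal H,\ \int_0^{2\pi}V\,ds=0\Big\}
\]
is a compact set of continuous $2\pi$-periodic functions, independent of $\w$. Since $U$ has mean zero, there is $V\in\mathcal V$ with $|U_n|=2\pi\w|V_n|$ for all $n$.

Every $V\in\mathcal V$ is nonzero and has mean zero, so $V_n\ne0$ for some $n\ge1$. Since $S(V)=Z$, the Sturm--Hurwitz theorem allows us to take $n\le Z/2$. By compactness there are $c>0$ and a finite $N\le Z/2$ such that
\begin{equation}\label{compact}
\max_{1\le n\le N}|V_n|\ge c\qquad\text{for all }V\in\mathcal V.
\end{equation}
By \eqref{coeff}, it follows that $A\ge2\pi c\,\w/\sinh(N\w Y)$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The vibrating point of suspension}\label{sub:cos}

\begin{proof}[Proof of Corollary~\ref{cor:cos}]
Here $Z=2$, so Theorem~\ref{thm:count} gives the count and the transversality. Since $k$ is even, so is $\cL$. Its two critical points are therefore $0$ and $T/2=\pi/\w$.

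For $|\mu|\le\mu_0$ we may use the bounds $k_0=1-\mu_0$ and $k_1=1+\mu_0$ throughout Sections~\ref{sec:bvp} and~\ref{sec:size}. The functions
\[
\frac{\kappa'}{\mu\kappa}=-\frac{\sin s}{1+\mu\cos s},\qquad|\mu|\le\mu_0,
\]
form a compact family, and each has two sign changes. The proof of Theorem~\ref{thm:split} thus gives $\max|U|\le C|\mu|\w$, and it gives \eqref{compact} with $N=1$ and $c|\mu|$ in place of $c$. The constants depend only on $\mu_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stokes}]
Up to sign, the distance in \eqref{stokes} is $F(\tau,0)$. Suppose that $\chi(\mu)=0$. Since $\cL'=FP$ and $P(\tau,0)$ is bounded uniformly in $\w$, we obtain
\[
A\le\frac{2\pi}{\w}\max|\cL'|=o\big(\w e^{-\pi\w/2}\big)\qquad\text{as }\w\to\infty.
\]
This contradicts Theorem~\ref{thm:split}, in which $N=1$.
\end{proof}

\begin{rem}
If $g$ is a trigonometric polynomial of degree $j\geq1$, then $Z\le2j$. Consider the forcing $g(s)=\cos2s+\cos3s-2\cos4s$, which is given in \cite{BSM} as a case where the nondegeneracy condition of that paper fails. For $0<|\mu|<1/4$ and every $\w>0$, Theorems~\ref{thm:count} and~\ref{thm:split} give at most eight primary homoclinic orbits, and $A\ge c(\mu)\,\w/\sinh(2\pi\w)$. We do not determine the exact exponent in this example.
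\end{rem}

\subsection{The swing}

In suitable units, a pendulum of variable length $r(t)$ obeys
\begin{equation}\label{swing}
\frac{d}{dt}\big(r^2\dot x\big)=r\sin x.
\end{equation}
Here the positivity hypothesis places no restriction on the amplitude.

\begin{cor}
Let $r\in C^2(\R)$ be positive, periodic and nonconstant. Then \eqref{swing} has at most $S(\dot r)$ primary orbits of each length, with degenerate ones counted twice. If $r$ is unimodal, it has exactly two primary homoclinic orbits, and both are transversal.
\end{cor}

\begin{proof}
In the time $s=\int r^{-2}dt$, the equation becomes $x_{ss}=r^3\sin x$. The coefficient is $C^2$ and periodic in $s$, and its derivative has $S(\dot r)$ sign changes. After rescaling $s$, Theorem~\ref{thm:count} applies.
\end{proof}

\subsection{Pinned fluxons}

Finally, consider the inhomogeneous sine-Gordon equation
\begin{equation}\label{sg}
u_{tt}-u_{ss}+k(s)\sin u=0,\qquad s\in\R.
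\end{equation}
Its increasing stationary kinks are the primary homoclinic orbits of \eqref{pend}. For a piecewise constant coefficient with a single defect, the kinks and their stability were determined in \cite{DDKS} by a phase plane analysis. For periodic coefficients we obtain the following.

\begin{cor}
Let $k$ satisfy Hypothesis~\ref{hyp} and be unimodal. Up to translation by $T\Z$, equation \eqref{sg} has exactly two increasing stationary kinks from $0$ to $2\pi$. One is spectrally stable. The other has exactly one eigenvalue in the open right half plane, and that eigenvalue is real and simple.
\end{cor}

\begin{proof}
A perturbation $e^{\lambda t}\xi(s)$ satisfies $\cJ\xi=-\lambda^2\xi$, and the essential spectrum of $\cJ$ lies in $[k_0,\infty)$. By Theorem~\ref{thm:count}, $\cJ$ is positive for one kink and has exactly one negative eigenvalue for the other.
\end{proof}

\end{document}
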